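\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\paragraph{\it Proof.}}{$\square$\vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}

\newcommand{\M}{{\cal M}}
\newcommand{\MB}{{\cal M}_{\rm B}}
\newcommand{\N}{{\cal N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\trace}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{\bf A short proof that the intersection form of the moduli space of Higgs bundles vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Hausel's theorem that the forgetful map $H^*_{cpt}(\M)\to H^*(\M)$ is zero, where $\M$ is the moduli space of stable rank $2$ Higgs bundles with fixed determinant of odd degree. Hitchin's Morse function has no isolated critical points, and this makes every middle dimensional class divisible by the K\"ahler class. On the character variety that class has weight $4$. The weights of the middle cohomology are therefore too large to come from compactly supported cohomology.
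\end{abstract}

\section{Introduction}

S-duality led Sen \cite{sen} to predict the number of $L^2$ harmonic forms on monopole moduli spaces. On a complete Riemannian manifold this number is at least the rank of the map from compactly supported to ordinary cohomology, and Segal and Selby \cite{segal-selby} found that for monopoles the bound matches the prediction. Hausel \cite{hausel} computed the same bound for Hitchin's moduli space, with the opposite outcome: there the topology forces no harmonic forms at all.

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$. Let $\M$ be the moduli space of stable Higgs bundles $(E,\Phi)$ on $\Sigma$, where $E$ has rank $2$ and fixed determinant of odd degree, and $\Phi$ is trace-free. It is a manifold of real dimension $2d$, where
$$d=6g-6.$$
We give a new proof of the main result of \cite{hausel}:

\begin{theorem}[Hausel]
In every degree, the natural map\footnote{Coefficients are real, except where complex-valued forms appear.}
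$$j_\M:H^*_{cpt}(\M)\rightarrow H^*(\M)$$
vanishes.
\label{main}
\end{theorem}

By Poincar\'e duality this says that any two compactly supported classes on $\M$ have intersection number $0$.

We know of three earlier proofs. Hausel's builds a virtual Dirac bundle from a universal Higgs bundle, determines its degeneracy loci and applies Porteous' formula. Heinloth's \cite{heinloth}, which works for $PGL_n$, constructs cycles in Hitchin fibres over reducible spectral curves, shows that their limits in the nilpotent cone form a triangular system, and finishes with the vanishing of the Euler characteristic of the moduli space of stable bundles. Neither of these uses mixed Hodge theory.

The closest to ours is the proof of Hausel and Rodriguez-Villegas \cite[Theorem 1.1.7]{hausel-villegas}. We take from them the idea of passing to the character variety, where it suffices to show that the weight $d$ does not occur in $H^d$. They show this by determining the pure part of the whole cohomology ring. That requires the theorem that universal classes generate the ring \cite{generators}, the weights of these generators, and the Newstead relation $\beta^g=0$ on the Higgs moduli space (cf.\ \cite{relations}). The pure part in arbitrary rank has recently been determined by Schiffmann and Vasserot \cite{schiffmann-vasserot} using the $P=W$ theorem.

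Our observation is that no generators or relations are needed. It is enough to know that
\begin{enumerate}
\item the cup product $H^2\otimes H^{d-2}\rightarrow H^d$ is surjective, and
\item $H^2$ has weight $4$.
\end{enumerate}
Both facts can be extracted from the description of the cohomology in \cite{hausel-villegas}, where the second is explicit (see \cite{shende} for the weights of all universal classes). But the first follows in a few lines from Hitchin's Morse theory, and the second is visible on a single algebraic torus. We have not found this route to Theorem~\ref{main} in the literature. It involves no universal bundle, characteristic class, Hitchin map or Euler characteristic, and it uses no result of \cite{hausel}.

Sections~\ref{cohmod} and \ref{weights} state the classical results that we quote. The two facts above are proved in Sections~\ref{divis} and \ref{torus}, and combined in Section~\ref{proofmain}.

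\section{Moduli spaces and their cohomology}
\label{cohmod}

\subsection{The moduli space of Higgs bundles $\M$}

The complex manifold $\M$ carries a K\"ahler form \cite[\S6]{hitchin}, whose class we denote by $\alpha\in H^2(\M)$. Up to a constant, $\mu=\|\Phi\|^2_{L^2}$ is the moment map of the circle action which rotates $\Phi$. We need the following part of Proposition 7.1 of \cite{hitchin} and of Theorem 7.6 there and its proof.

\begin{theorem}[Hitchin]
The function $\mu:\M\rightarrow[0,\infty)$ is a proper and perfect Morse--Bott function, with critical values $c_0<\dots<c_{g-1}$. The critical set $N_k$ at level $c_k$ is a compact complex submanifold, and its negative normal bundle is complex. Its complex dimension $n_k$ and its index $\lambda_k$ are
$$n_0=3g-3,\quad \lambda_0=0,\qquad\qquad n_k=2g-2k-1,\quad\lambda_k=2g+4k-4\quad(1\leq k\leq g-1).$$
Moreover $\dim H^2(\M)=1$.
\label{morse}
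\end{theorem}

Here $N_0$ is the moduli space $\N$ of stable bundles, and the other $N_k$ are finite coverings of symmetric products of $\Sigma$. Perfection is a general property of such moment maps, due to Frankel \cite{frankel}. The last assertion holds because $b_2(\N)=1$ \cite{newstead} and $\lambda_k\geq 4$ for $k\geq1$. Observe that for every $k$
\begin{equation}
\lambda_k+2n_k=d\qquad\mbox{and}\qquad n_k\geq 1.
\label{numerics}
\end{equation}

\subsection{The character variety $\MB$}

Fix $p\in\Sigma$ and standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma\setminus\{p\})$. Flat $SL(2,\C)$ connections on $\Sigma\setminus\{p\}$ with holonomy $-I$ around $p$ are parameterized by the smooth affine variety
$$\MB=\Big\{(A_1,B_1,\dots,A_g,B_g)\in SL(2,\C)^{2g}:\ \prod_{i=1}^g[A_i,B_i]=-I\Big\}\Big/PGL(2,\C).$$
By Hitchin \cite[\S9]{hitchin} and Donaldson \cite{donaldson}, $\MB$ is diffeomorphic to $\M$. This identifies their cohomology rings and their forgetful maps.

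For $\nabla\in\MB$ the flat adjoint bundle $\ad\nabla$ extends over $p$, and the tangent space at $\nabla$ is $H^1(\Sigma,\ad\nabla)$. By Atiyah and Bott \cite{atiyah-bott} and Goldman \cite{goldman}, the formula
\begin{equation}
\Omega(\xi,\eta)=\int_\Sigma\trace(\xi\wedge\eta)
\label{form}
\end{equation}
defines a closed holomorphic $2$-form on $\MB$.

\section{Weights}
\label{weights}

For a complex algebraic variety $X$, the spaces $H^i(X)$ and $H^i_{cpt}(X)$ carry Deligne's mixed Hodge structures, and in particular an increasing filtration $W$. An integer $w$ is a {\em weight} of such a space if $W_w/W_{w-1}\neq0$. We use only the following standard properties (see \cite{deligne}, \cite{peters-steenbrink}, or the summary in \cite[\S2.1]{hausel-villegas}).

\begin{itemize}
\item[(W1)] Pull-back by an algebraic map, the cup product $H^a(X)\otimes H^b(X)\rightarrow H^{a+b}(X)$ and the forgetful map $H^i_{cpt}(X)\rightarrow H^i(X)$ are morphisms of mixed Hodge structures. Weights add under tensor product.
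\item[(W2)] The image of a morphism is a mixed Hodge structure, and each of its weights is a weight of both the source and the target.
\item[(W3)] If $X$ is smooth, the weights of $H^i(X)$ are $\geq i$ and those of $H^i_{cpt}(X)$ are $\leq i$.
\item[(W4)] The only weight of $H^2(\C^*\times\C^*)$ is $4$.
\end{itemize}

\section{A divisibility theorem}
\label{divis}

\begin{theorem}
We have $H^i(\M)=0$ for $i>d$, and
$$H^d(\M)=\alpha\cdot H^{d-2}(\M).$$
\label{divisible}
\end{theorem}

\begin{proof}
For small $\varepsilon>0$ put $M_k=\mu^{-1}[0,c_k+\varepsilon]$, and let $M_{-1}=\emptyset$. Since $M_{g-1}$ is a deformation retract of $\M$, it suffices to prove both statements for each $M_k$. We use induction on $k$, the case $k=-1$ being trivial. We write $\alpha$ also for the restrictions of $\alpha$.

Morse theory and the Thom isomorphism give $H^i(M_k,M_{k-1})\cong H^{i-\lambda_k}(N_k)$. As $\mu$ is perfect, the long exact sequence of the pair breaks into short exact sequences
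$$0\longrightarrow H^{i-\lambda_k}(N_k)\stackrel{\tau}{\longrightarrow}H^i(M_k)\stackrel{\rho}{\longrightarrow}H^i(M_{k-1})\longrightarrow0,$$
in which $\tau$ and $\rho$ commute with multiplication by $\alpha$. By (\ref{numerics}) the left-hand term is zero for $i>d$, which gives the first statement.

Now let $x\in H^d(M_k)$. By induction $\rho(x)$ is divisible by $\alpha$. Since $\rho$ is surjective, $\rho(x)=\alpha\,\rho(y)$ for some $y\in H^{d-2}(M_k)$. Hence $x-\alpha y=\tau(z)$, where by (\ref{numerics}) the class $z$ lies in the top degree cohomology $H^{2n_k}(N_k)$. On the compact K\"ahler manifold $N_k$ the class $\alpha^{n_k}$ is represented by a volume form, so $z=\alpha^{n_k}u$ for some $u\in H^0(N_k)$. Because $n_k\geq1$, we get
$$x=\alpha\cdot\left(y+\tau(\alpha^{n_k-1}u)\right),$$
which completes the induction.
\end{proof}

\section{An algebraic torus in $\MB$}
\label{torus}

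It is a familiar fact that $\Omega$ becomes logarithmic on suitable algebraic tori in character varieties; it is exploited systematically in \cite{mellit}. We need only the simplest instance.

\begin{proposition}
The only weight of $H^2(\MB)$ is $4$.
\label{weight}
\end{proposition}

\begin{proof}
Define an algebraic map $\iota:\C^*\times\C^*\rightarrow\MB$ by sending $(s,t)$ to
$$A_1=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\quad
B_1=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
A_2=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\quad
B_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
and $A_i=B_i=I$ for $i>2$. This is a point of $\MB$ because $[A_1,B_1]=I$ and $[A_2,B_2]=-I$.

We compute $\iota^*\Omega$. Let $S\subset\Sigma\setminus\{p\}$ be the first handle: a one-holed torus with the base point on its boundary, which contains $a_1$ and $b_1$ and whose interior misses the other generators. Choose closed $1$-forms $e_1,e_2$, supported in the interior of $S$, whose periods on $(a_1,b_1)$ are $(1,0)$ and $(0,1)$. Then $\int_\Sigma e_1\wedge e_2=\pm1$.

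The flat connection $\nabla$ with holonomy $\iota(1,1)$ has a parallel frame over $S$. In this frame let $h=\diag(1,-1)$. For $x,y\in\C$ the connection
$$\nabla-(xe_1+ye_2)h$$
is flat, equals $\nabla$ outside $S$, and has holonomy $\iota(\exp x,\exp y)$. So with $s=\exp x$ and $t=\exp y$, formula (\ref{form}) gives
$$\iota^*\Omega=\trace(h^2)\left(\int_\Sigma e_1\wedge e_2\right)dx\wedge dy=\pm2\,\frac{ds}{s}\wedge\frac{dt}{t}.$$

This form has non-zero integral over $|s|=|t|=1$. Hence
$$\iota^*:H^2(\MB)\rightarrow H^2(\C^*\times\C^*)$$
is non-zero with complex coefficients, and so with real ones. Its source is one-dimensional by Theorem~\ref{morse}, so it is injective. Now apply (W1), (W2) and (W4).
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proofmain}

By Theorem~\ref{divisible} we have $H^i(\M)=0$ for $i>d$. By Poincar\'e duality, $H^i_{cpt}(\M)=0$ for $i<d$. Only degree $d$ remains, and we may work on $\MB$.

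Theorem~\ref{divisible} shows that the cup product
$$H^2(\MB)\otimes H^{d-2}(\MB)\rightarrow H^d(\MB)$$
is surjective. The first factor has weight $4$ by Proposition~\ref{weight}, and the second has weights $\geq d-2$ by (W3). Hence by (W1) and (W2) all weights of $H^d(\MB)$ are $\geq d+2$. On the other hand all weights of $H^d_{cpt}(\MB)$ are $\leq d$ by (W3). The source and target of
$$H^d_{cpt}(\MB)\rightarrow H^d(\MB)$$
thus have no weight in common, and by (W1) and (W2) this map is zero. $\square$

\begin{remark}
The hypothesis $g\geq2$ enters both steps: it gives $n_0\geq1$ in Section~\ref{divis}, and it supplies the second handle in Section~\ref{torus}. For $g=1$ the moduli space is a point and the forgetful map is an isomorphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{atiyah-bott} M.~F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, {\em Philos. Trans. Roy. Soc. London Ser. A} {\bf 308} (1983), 523--615.

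\bibitem{deligne} P. Deligne, Th\'eorie de Hodge II, III, {\em Publ. Math. IH\'ES} {\bf 40} (1971), 5--57; {\bf 44} (1974), 5--77.

\bibitem{donaldson} S.~K. Donaldson, Twisted harmonic maps and the self-duality equations, {\em Proc. London Math. Soc.} {\bf 55} (1987), 127--131.

\bibitem{frankel} T. Frankel, Fixed points and torsion on K\"ahler manifolds, {\em Ann. of Math.} {\bf 70} (1959), 1--8.

\bibitem{goldman} W.~M. Goldman, The symplectic nature of fundamental groups of surfaces, {\em Adv. Math.} {\bf 54} (1984), 200--225.

\bibitem{hausel} T. Hausel, Vanishing of intersection numbers on the moduli space of Higgs bundles, {\em Adv. Theor. Math. Phys.} {\bf 2} (1998), 1011--1040.

\bibitem{hausel-villegas} T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, {\em Invent. Math.} {\bf 174} (2008), 555--624; arXiv:math/0612668.

\bibitem{generators} T. Hausel and M. Thaddeus, Generators for the cohomology ring of the moduli space of rank 2 Higgs bundles, {\em Proc. London Math. Soc.} {\bf 88} (2004), 632--658.

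\bibitem{relations} T. Hausel and M. Thaddeus, Relations in the cohomology ring of the moduli space of rank 2 Higgs bundles, {\em J. Amer. Math. Soc.} {\bf 16} (2003), 303--329.

\bibitem{heinloth} J. Heinloth, The intersection form on moduli spaces of twisted $PGL_n$-Higgs bundles vanishes, {\em Math. Ann.} {\bf 365} (2016), 1499--1526; arXiv:1412.2232.

\bibitem{hitchin} N.~J. Hitchin, The self-duality equations on a Riemann surface, {\em Proc. London Math. Soc.} {\bf 55} (1987), 59--126.

\bibitem{mellit} A. Mellit, Cell decompositions of character varieties, arXiv:1905.10685.

\bibitem{newstead} P.~E. Newstead, Topological properties of some spaces of stable bundles, {\em Topology} {\bf 6} (1967), 241--262.

\bibitem{peters-steenbrink} C. Peters and J. Steenbrink, {\em Mixed Hodge Structures}, Springer, 2008.

\bibitem{schiffmann-vasserot} O. Schiffmann and E. Vasserot, On the pure part of the cohomology of character varieties, arXiv:2611.18560.

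\bibitem{segal-selby} G. Segal and A. Selby, The cohomology of the space of magnetic monopoles, {\em Comm. Math. Phys.} {\bf 177} (1996), 775--787.

\bibitem{sen} A. Sen, Dyon-monopole bound states, self-dual harmonic forms on the multi-monopole moduli space, and $SL(2,{\mathbb Z})$ invariance in string theory, {\em Phys. Lett. B} {\bf 329} (1994), 217--221.

\bibitem{shende} V. Shende, The weights of the tautological classes of character varieties, {\em Int. Math. Res. Not.} (2017), 6832--6840.

\end{thebibliography}

\end{document}
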